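# Cubes and squares: short proofs of the $n^{3/2}$ bounds for electrical reduction and homotopy moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Erickson proved that $\Omega(n^{3/2})$ local moves can be necessary to reduce a plane graph electrically, or to untangle a plane curve. We give short, elementary proofs with the same constants. For graphs, we draw the graph and its dual in a hypercube, where a ΔY move sweeps at most one cube and the other moves sweep nothing. For curves, we compare the sums of squares of two lists of integers. The same lists give a non-recursive proof of the $O(n^{3/2})$ bound on defect, with a smaller leading constant.

## 1. Results and previous work

The *electrical moves* on a connected plane graph are the following operations and their inverses:

- removing a leaf, or a loop that bounds a face;
- merging two edges in series, or two parallel edges that bound a face;
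- replacing the three edges at a vertex of degree 3 by a triangular face (a *ΔY move*).

Loops and multiple edges are allowed. As usual, the edges involved in a move are distinct, but their other ends and sides may coincide.

A *curve* is a closed plane curve whose only self-intersections are finitely many transverse double points, called *crossings*. The *homotopy moves* remove an empty loop ($1\to0$), remove an empty bigon ($2\to0$), or flip an empty triangle ($3\to3$). Their inverses are also allowed.

The main result of Chang and Erickson [5] is the following pair of lower bounds.

**Theorem 1.**

(a) For every $m$, some plane graph with $m$ edges needs $m^{3/2}/6-O(m)$ electrical moves to be reduced to one vertex. For every $n$, some plane graph with $n$ vertices needs $(\sqrt2/3)n^{3/2}-O(n)$ moves. The same holds with terminals, and when the target is any graph with a bounded number of vertices.

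(b) Every connected plane graph of treewidth $t$ needs $\Omega(t^3)$ moves. For $p,q\ge2$, the rectangular and cylindrical $p\times q$ grids need $\Omega(\min\{p^2q,pq^2\})$ moves.

**Theorem 2.** For every $n$, some curve with $n$ crossings needs $n^{3/2}/6-O(n)$ homotopy moves to become simple.

They also proved that the *defect* $\delta$ of Aicardi and Arnold [1, 3] is $O(n^{3/2})$. We prove this in the following form.

**Theorem 3.** Every curve with $n$ crossings has $|\delta|\le 2n^{3/2}+7n$.

### Previous proofs

The proofs of Theorem 1 that I know all pass through Theorem 2. They are in [5], in the later paper [6], and in the extension to non-facial planar moves by Chang, Cossarini and Erickson [4]. Following Truemper [16] and Noble and Welsh [11], they use three steps:

1. An induction with eight local cases shows that smoothing a medial graph makes it no harder to reduce.
2. This implies that some optimal reduction is monotone.
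3. A further induction converts electrical reductions into homotopies.

Theorem 2 is proved in [5, 6] by quoting the behaviour of defect under moves [12], and then tracking defect through an explicit untangling of a torus knot projection. This builds on [8, 10]. Ville [17] recently recomputed these values by counting interleaved pairs of crossings.

The defect bound is proved in [5] using a diameter estimate, an inclusion–exclusion identity, a separator lemma and a recurrence. A footnote there reports the constant $5.6429$. The bound also follows from the $O(n^{3/2})$ untangling algorithms of [6] and of Aranguri, Chang and Fridman [2]. The latter paper also gives an $O(n^{3/2})$ bound for electrical reduction.

### What is new

- **Theorem 1 has a direct proof by a parity count** (§2). It uses no curves, defect, smoothing lemma or monotonicity. It also proves more: the bounds in (a) hold for the *ΔY moves alone*, even if all other moves are free.
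- **Theorem 2 is proved from scratch** (§3). The invariant and the curves are the known ones. Writing the invariant as a difference of two sums of squares makes its properties short calculations, and a single count replaces the explicit untangling.
- **Theorem 3 needs no separators or recursion** (§4), and its leading constant drops to 2.

Sections 2 and 3 are independent. Theorems 1(a) and 2 use nothing beyond elementary plane topology. Only the treewidth statement uses the grid-minor theorem, as it does in [5]. We bypass the comparison between electrical and homotopy reductions, and we do not treat the later extension in [4].

Several ideas have antecedents. Viewing a ΔY move as a cube flip is standard, and bounding a number of flips by a volume is familiar from Sleator, Tarjan and Thurston [15]. Our parity is modelled on Fenn and Taylor's invariant of three curves [9]. The extension of labels in Lemma 5 is related to the preservation of distances under electrical moves [4, 7]. The sum of squares is a rearrangement of formulas of Viro [18] and Shumakovitch [14], which we do not assume.

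## 2. Graphs: counting cubes

Let $I$ be a finite ordered set. The *hypercube* $Q$ has the subsets of $I$ as vertices. Two subsets are adjacent if they differ in one element, the *direction* of that edge. A *square* is a 4-cycle of $Q$. It has the form
$$X,\quad X\cup\{i\},\quad X\cup\{i,j\},\quad X\cup\{j\},$$
and its directions are $i$ and $j$. A *cube boundary* is the set of six squares of a 3-dimensional subcube.

**Lemma 4.** A nonempty set of at most six squares that covers every edge of $Q$ an even number of times is a cube boundary.

*Proof.* Take a square $s$ in the set. Distinct squares share at most one edge, so the four edges of $s$ lie on four distinct further squares. Each of these has exactly one edge disjoint from $s$, obtained by translating the shared edge in a direction that $s$ does not use.

These four translated edges are distinct, and so far each is covered once. They must therefore form the sixth square. Translates of $s$ in different directions are disjoint, so all four translations have the same direction. ∎

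A *labelling* of a plane graph assigns a vertex of $Q$ to each vertex **and each face**, so that an incident vertex and face receive adjacent labels.

An edge with ends $u,v$ and sides $f,g$ gives a closed walk in $Q$ through the labels of $(u,f,v,g)$. If $u,v$ have equal labels, or $f,g$ do, the walk is *degenerate*: it traverses every edge of $Q$ an even number of times. Otherwise it is a square. Let $S$ be the set of squares given by an odd number of edges of the graph.

**Lemma 5.** A labelling can be carried through any electrical move. In a ΔY move, the symmetric difference of the old and new sets $S$ is empty or a cube boundary. In any other move, $S$ is unchanged.

*Proof.* Up to exchanging the roles of vertices and faces, a move replaces the walks in one column of this table by those in the other. Indices are modulo 3.

| Move | One side | Other side |
|---|---|---|
| leaf $v$ | $(a,f,v,f)$ | none |
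| series at $v$ | $(a,f,v,g),\ (v,f,b,g)$ | $(a,f,b,g)$ |
| star $v$, triangle $z$ | $(v,f_i,a_i,f_{i+1})$ for $i=1,2,3$ | $(a_{i-1},f_i,a_i,z)$ for $i=1,2,3$ |

Keep the labels of all surviving vertices and faces. At most one new label is needed, for $v$ or $z$. It must be adjacent to at most three old labels, and the table shows that any two of these already have a common neighbour. This suffices unless there are three distinct labels $X_1,X_2,X_3$, pairwise at distance 2.

In that case take the set $M$ of elements belonging to at least two of them. For each pair $i\ne j$ we have $|M\triangle X_i|+|M\triangle X_j|=2$. Hence $M$ is adjacent to all three.

In each row of the table, counting both columns, every vertex–face step occurs twice. So the symmetric difference of the old and new sets $S$ covers every edge of $Q$ an even number of times. In the three rows it has at most 1, 3 and 6 squares, respectively. Apply Lemma 4. ∎

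Call a triple $i<j<k$ in $I$ *odd* if $S$ has an odd number of squares that have directions $i,j$ and whose sets contain $k$. Adding a cube boundary changes the parity of exactly one triple, namely the three directions of the cube. A graph with no edges has no odd triples. This proves:

**Proposition 6.** Any reduction of a labelled plane graph to one vertex uses at least as many ΔY moves as there are odd triples. ∎

### Proof of Theorem 1(a)

Let $h\ge2$, $d=2h$ and $I=\mathbb Z_d$. The cylindrical grid $G_h$ has vertices $(r,c)$ for $0\le r<h$ and $c\in\mathbb Z_d$. Its edges are the ring edges $(r,c)(r,c+1)$ and the spokes $(r,c)(r+1,c)$. Label it by cyclic intervals:

- the vertex $(r,c)$ gets $[c-r,\,c+r]$;
- the face between rings $r,r+1$ and columns $c,c+1$ gets $[c-r,\,c+r+1]$;
- the faces bounded by ring $0$ and by ring $h-1$ get $\varnothing$ and $\mathbb Z_d$, respectively.

For $i\ne j$, let $s(i,j)$ be the square with directions $i,j$ whose smallest set is the open cyclic interval from $i$ to $j$. The ring edge above gives $s(c-r,c+r+1)$, and the spoke gives $s(c-r-1,c+r+1)$. Thus every ordered pair occurs exactly once.

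The squares with directions $i,j$ are therefore $s(i,j)$ and $s(j,i)$. Any third element lies in exactly one of the two open intervals. So **every triple is odd**, and $G_h$ needs $\binom d3$ ΔY moves.

The graph has $d(d-1)$ edges and $d^2/2$ vertices, which gives both constants. For other sizes, take the largest $G_h$ that fits and add leaves.

Terminals only restrict the available moves. Finally, a square is determined by two opposite corners, so a target with $b$ vertices has $|S|\le\binom b2$. It has at most $d\binom b2$ odd triples, which the error term absorbs. ∎

### Proof of Theorem 1(b)

A labelling of a plane minor, connected or not, lifts to the original graph with the same set $S$. Undo the minor operations one at a time:

- To undo a contraction, give both ends the label of the contracted vertex.
- To undo an edge deletion, give both sides the label of the face containing the edge.
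- To restore an isolated vertex, give it any label adjacent to that of its face.

Every restored edge gives a degenerate walk, so $S$ does not change.

The $4h\times4h$ grid has $G_h$ as a minor. Use its $h$ outermost concentric cycles, together with the middle $2h$ columns where they cross the top sides of these cycles.

A planar graph of treewidth $t$ has an $\Omega(t)\times\Omega(t)$ grid minor [13]. For large $t$ it therefore has a minor $G_h$ with $h=\Omega(t)$. As $G_h$ is 3-connected, its embedding in the sphere is unique, by Whitney's theorem. Proposition 6 gives the bound $\Omega(t^3)$.

For the $p\times q$ rectangular grid with $8\le p\le q$, put $h=\lfloor p/4\rfloor$. The grid has a minor consisting of $\lfloor q/p\rfloor$ copies of $G_h$ side by side. Label them using disjoint copies of $\mathbb Z_{2h}$, with $\varnothing$ on their common face. This gives $\lfloor q/p\rfloor\binom{2h}3=\Omega(p^2q)$ odd triples. For $p<8$ it suffices that each move removes at most one edge. The cylindrical grid contains the rectangular one, so it obeys the same bound. ∎

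## 3. Curves: a sum of squares

Orient the curve. Let $w(f)$ be its winding number around the face $f$. Thus $w$ is larger by 1 on the left of each edge than on the right. The *level* of an edge is the average of $w$ on its two sides.

The four corners at a crossing $x$ have values $a+1,\ a,\ a-1,\ a$ in cyclic order, for some integer $a$. Put $w(x)=a$. One passage of the curve through $x$ goes *up*, from level $a-\frac12$ to level $a+\frac12$. The other goes *down*.

Choose a basepoint on an edge. Put $\varepsilon_x=+1$ if the upward passage through $x$ comes first, and $\varepsilon_x=-1$ otherwise. Form two unordered lists:

- $A$ contains $w(x)+\varepsilon_x$ for each crossing $x$, and the values of $w$ on the two sides of the basepoint;
- $B$ contains $w(f)$ for each face $f$.

By Euler's formula, both lists have $n+2$ entries. Define
$$\Phi=\sum_{\alpha\in A}\alpha^2-\sum_{\beta\in B}\beta^2 .$$
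For a simple curve, $A=B$ and $\Phi=0$.

The list $A$ does not depend on the basepoint. Indeed, slide the basepoint through a crossing $x$ with $w(x)=a$. Only $\varepsilon_x$ changes. Both before and after, $x$ and the basepoint together contribute $a-1,\ a,\ a+1$.

**Lemma 7.** A homotopy move changes $\Phi$ by at most 2, and does not change $\sum A-\sum B$.

*Proof.* Place the basepoint away from the move.

*Move $1\to0$.* The face inside the loop has value $w(x)\pm1$. The first passage through $x$ enters the loop, whose level is $w(x)\pm\frac12$ with the same sign. So this face has value $w(x)+\varepsilon_x$, and the two lists lose the same entry.

*Move $2\to0$.* The two crossings have the same value $a$ and opposite signs, so $A$ loses $a-1$ and $a+1$. The bigon disappears and the faces at its two tips merge. Thus $B$ loses the values of two opposite corners at a crossing: either $a-1,a+1$ or $a,a$. So $\Phi$ drops by 0 or 2, respectively.

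*Move $3\to3$.* Number the strands $1,2,3$ in order of traversal. Let $x_i$ be the crossing not on strand $i$. Its sign $\varepsilon_i$ is unaffected by the move. Let $\sigma_i=\pm1$ be the change in $w$ on leaving the old triangle across strand $i$, and put $\sigma=\sigma_1+\sigma_2+\sigma_3$.

Write the value of the old triangle as $u-\sigma/2$. Then the new triangle has value $u+\sigma/2$, and $w(x_i)$ changes from $u-\sigma_i/2$ to $u+\sigma_i/2$. Both list sums increase by $\sigma$, and
$$\Delta\Phi=\sum_i2\sigma_i(u+\varepsilon_i)-2u\sigma
=2(\sigma_1\varepsilon_1+\sigma_2\varepsilon_2+\sigma_3\varepsilon_3).$$

Suppose all three strands run counterclockwise around the triangle. Then the $\sigma_i$ are equal. Also, 1 crosses 2, 2 crosses 3, and 3 crosses 1 in the same sense. Hence
$$\sigma_1\varepsilon_1=-\sigma_2\varepsilon_2=\sigma_3\varepsilon_3 .$$
Reversing one strand in the local picture negates all three products, so this relation always holds. Therefore $\Delta\Phi=2\sigma_3\varepsilon_3=\pm2$. ∎

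The proof never uses that $w=0$ on the outer face. So the next argument also applies to moves on the sphere.

### Proof of Theorem 2

Take $p$ concentric counterclockwise tracks, numbered $1,\dots,p$ from the outside in. Divide them into $p+1$ sectors, numbered counterclockwise modulo $p+1$. In each sector, the strand on track 1 dives to track $p$. It crosses all the other strands, each of which moves outward by one track. This is the standard projection of the $(p,p+1)$ torus knot.

For $1\le \ell<p$, each sector contains one crossing between tracks $\ell$ and $\ell+1$, and this crossing has $w=\ell$. So there are $n=p^2-1$ crossings. There are also $p+1$ faces of each such value $\ell$. The two remaining faces have values $0$ and $p$.

Start on track 1 at the beginning of sector 0. A *round* consists of one dive followed by the return to track 1, and takes $p\equiv-1$ sectors. Thus round $r$, for $r=0,\dots,p$, dives in sector $-r$. In particular, the diagram is a single curve.

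The passages in a dive go up in level. On its return, round $r$ passes down through the crossing of value $\ell$ in sector
$$-r+p-\ell\equiv-(r+\ell+1).$$
The upward passage through that crossing is in round $(r+\ell+1)\bmod(p+1)$. It comes later exactly when $r+\ell+1\le p$. So among the crossings of value $\ell$, exactly $p-\ell$ are negative and $\ell+1$ are positive.

Expand the squares in $\Phi$. The terms $w(x)^2$ cancel against the faces of values $1,\dots,p-1$, and the basepoint contributes $0^2+1^2$. This leaves
$$\Phi=(n+1-p^2)+2\sum_{\ell=1}^{p-1}\bigl(\ell(\ell+1)-\ell(p-\ell)\bigr)
=2\binom{p+1}3 .$$
By Lemma 7, the curve needs at least $\binom{p+1}3$ moves. For general $n$, take $p=\lfloor\sqrt{n+1}\rfloor$ and add empty loops, which leave $\Phi$ unchanged. ∎

This completes the proof of both lower bounds.

## 4. The upper bound on defect

We now use the classical fact that every curve can be made simple by homotopy moves. Together with Lemma 7, it shows that $\sum A=\sum B$ for every curve.

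### The invariant $\Phi$ is the defect

Two crossings are *interleaved* if the curve visits them alternately. Defect vanishes on simple curves and is determined by the following rules [3, 12]:

- A $1\to0$ move preserves it.
- A $2\to0$ move lowers it by 2 if the two crossings are interleaved, and otherwise preserves it.
- A $3\to3$ move raises it by 2 if the three crossings form an even number of interleaved pairs before the move, and otherwise lowers it by 2.

We have seen that $\Phi$ obeys the first rule. For the second, the crossings are interleaved exactly when the two strands run in the same direction. This is the case in which $B$ loses $a,a$.

For the third, suppose that the strands run counterclockwise and are numbered counterclockwise. The crossings occur in the order $x_2x_3x_3x_1x_1x_2$, so no pair is interleaved. Also $\sigma_3=\varepsilon_3=-1$, so $\Delta\Phi=2$. Reversing a strand changes the interleaving of one pair and negates $\Delta\Phi$. Reflecting the picture changes neither. These operations produce all cases, so $\Phi=\delta$.

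### A sum over circles

Let $n\ge1$, and put the basepoint on the outer face. The edges of any one level form disjoint directed cycles, called *Seifert circles*. Each crossing lies on two circles, and the crossings connect all the circles. So the number $N$ of circles is at most $n+1$.

To decide what a circle encloses, round off its corners, so that the circles are disjoint and avoid the crossings. Put $o(C)=+1$ if $C$ is counterclockwise and $o(C)=-1$ otherwise. Let $u(C)$ be the sum of $o(C')$ over the circles $C'$ strictly enclosing $C$. For every face or crossing $z$,
$$w(z)=\sum_{C\text{ encloses }z}o(C),\qquad
w(z)^2=\sum_{C\text{ encloses }z}\bigl(2o(C)u(C)+1\bigr).$$
The second identity follows from the first by telescoping.

Each circle encloses exactly one more face than crossings. This is Euler's formula for the part of the curve on or inside the circle: that graph is connected, its enclosed crossings have degree 4, and its other vertices have degree 2. Hence
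$$\sum_f w(f)-\sum_x w(x)=\sum_C o(C),\tag{1}$$
$$\sum_f w(f)^2-\sum_x w(x)^2=N+2\sum_C o(C)u(C).\tag{2}$$

Give each crossing $x$ the *charge* $\varepsilon_x$, and each circle $C$ the charge $-o(C)$. The basepoint contributes $0$ and $\pm1$ to $A$. So (1) and $\sum A=\sum B$ give
$$\text{the total charge is }\pm1.\tag{3}$$
This is Whitney's rotation number formula [19].

Let $\mu(C)$ be the total charge of the crossings and other circles enclosed by $C$. Expanding $\Phi$ and using (2) gives
$$\delta=n+1-N+2\sum_C o(C)\mu(C).\tag{4}$$

Let $s(C)$ be the number of crossings on the unrounded circle $C$ whose other two edges lie inside $C$. A crossing is counted for at most one circle, because two circles cannot each lie inside the other. Thus $\sum_C s(C)\le n$. If $s(C)=0$, connectivity shows that $C$ encloses no charges, so $\mu(C)=0$.

**Lemma 8.** If $s=s(C)\ge1$, then $|\mu(C)|\le\min\{n+1,\ (s+1)^2\}$.

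*Proof.* There are at most $2n+1$ charges. By (3), at most $n+1$ have either sign. This gives the first bound.

For the second, let $D$ be a disc whose boundary runs just inside the unrounded circle $C$. The curve meets $D$ in $s$ arcs. The only charges inside $C$ that are not contained in $D$ are the $s$ crossings counted by $s(C)$, and at most $s$ circles through them.

Discard the curve outside $D$, and regard the complement of $D$ in the sphere as a round disc. Reconnect the arcs, in their original order and directions, by $s$ chords of this disc in general position. Put the basepoint on the chord from the last arc to the first, and put the point at infinity next to it. All charges contained in $D$ are unchanged.

The other charges of the new curve belong to:

- at most $\binom s2$ crossings of chords;
- at most $s$ circles meeting $\partial D$;
- at most $\binom s2$ circles disjoint from $D$.

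For the last count, each such circle passes through at least two chord crossings, and each crossing lies on two circles.

By (3) for the new curve, the charge contained in $D$ has absolute value at most $1+s+2\binom s2=s^2+1$. Hence $|\mu(C)|\le s^2+1+2s$. ∎

### Proof of Theorem 3

For $s=s(C)\ge1$, Lemma 8 gives
$$|\mu(C)|\le\min\{n,s^2\}+2s+1\le(\sqrt n+3)\,s .$$
The final bound also holds when $s=0$. Substituting in (4) and using $\sum_C s(C)\le n$, we obtain
$$|\delta|\le n+2(\sqrt n+3)\,n=2n^{3/2}+7n.\qquad∎$$
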